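\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tO}{\widetilde O}
\newcommand{\la}{\lessapprox}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\deq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

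\title{\bfseries The Bethe--Hessian down to the Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and McKenzie proved that the negative eigenvalues of the Bethe--Hessian count the informative eigenvalues of a stochastic block model with fixed parameters and expected degree $d>1$. We let the parameters depend on $n$ and determine how close to the percolation threshold this remains true. The count is correct, uniformly as $d\to1$, whenever the informative eigenvalues exceed $\sqrt d$ in modulus by much more than $n^{-1/3}$. In particular, when this margin is proportional to $d-1$, the count is correct with high probability if and only if $n(d-1)^3\to\infty$.

The proof does not use the nonbacktracking matrix. We add the edges one at a time and recenter the Bethe--Hessian so that its inverse is a matrix martingale. After rescaling, this martingale obeys estimates that are uniform in $d$.
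\end{abstract}

\section{Introduction}

A basic question about a network is how many communities it has. For the sparse stochastic block model (SBM), Saade, Krzakala, and Zdeborov\'a \cite{SKZ} proposed to answer it by counting the negative eigenvalues of the following matrix.

\begin{definition}[Bethe--Hessian]
For a graph $G$ with adjacency matrix $A_G$ and diagonal degree matrix $D_G$, and for $t\in\mathbb R$, set
\[
H(t,G)\deq(t^2-1)I-tA_G+D_G .
\]
\end{definition}

They predicted that at $t=\pm\sqrt d$, where $d$ is the expected degree, there is one negative outlier for each planted direction above the Kesten--Stigum threshold. Results for growing degree were obtained in \cite{LL,HXCB}, and related bounds for constant degree in \cite{MRW}. Stephan and Zhu \cite{SZ} proved the prediction for fixed $d\ge2$. Dong and McKenzie \cite{DM} proved it for every fixed $d>1$, and later showed that the outlier eigenvectors achieve weak recovery in the same range \cite{DM2}.

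The supercritical phase of a random graph, however, begins as soon as $d-1\gg n^{-1/3}$, and the arguments of \cite{SZ,DM} do not reach its first part. Their upper bounds come from the nonbacktracking estimates of \cite{BLM}, which use walks of length $O(\log n)$. Their lower bounds come from local tree approximations. When $d\to1$, the $2$-core consists of paths of length about $1/(d-1)$ joining about $n(d-1)^3$ branch points \cite{DKLP}. The paths can have polynomial length, and the number of branch points can diverge arbitrarily slowly.

In this paper we prove the prediction throughout the range $n(d-1)^3\to\infty$, and show that it fails for every block model in the critical window $n(d-1)^3=O(1)$ (Theorem~\ref{thm:main}).

The argument has two main ideas. The first is to follow the inverse $R$ of a recentered Bethe--Hessian along the random graph process, choosing the recentering so that $R$ is exactly a martingale. On a forest, the normalized inverse of $H(t)$ has entries $t^{-\dist(x,y)}$. Hence, for $t$ near $1$, the traces $\tr R^k$ play the role of moments of the component sizes, and $\tr R^2$ satisfies the same Riccati equation as the susceptibility. We show that the second, third, and fourth traces, with a few auxiliary quantities, form a closed system of inequalities. Its only large parameter is $n\delta^3$, where $\delta$ is the distance to the blow-up time. This handles $|t|-\sqrt d\gg n^{-1/3}$.

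The second idea is needed at $t=\pm\sqrt d$, where the blow-up would occur just as the last edges arrive. Shortly before that time we add a small positive diagonal matrix to the Bethe--Hessian. A lower bound on $\tr R^3$ shows that this postpones the blow-up long enough to finish the graph.

Moving a deformation together with a random matrix, so as to cancel the drift of the resolvent, is the method of characteristics; see \cite{vSW}. Henheik and Knowles \cite{HK} recently developed an edge-by-edge version for adjacency matrices of degree $\gg(\log n)^2$. Our hierarchy of traces is modeled on the analysis of the susceptibility by Janson and Luczak \cite{JL}. Positivity of a centered Bethe--Hessian at fixed degree was used by Fan and Montanari \cite{FM}.

\section{Main result}

\subsection{The Stochastic Block Model}

Let $P$ be a symmetric nonnegative $r\times r$ matrix, and let $\sigma:[n]\to[r]$ have classes $V_i$ of sizes $\pi_in$. In $G\sim\SBM_n(P,\pi)$, distinct vertices $x,y$ are adjacent independently with probability $P_{\sigma(x)\sigma(y)}/n$. Put $\Pi\deq\diag(\pi)$ and $Q\deq P\Pi$. All parameters may depend on $n$. We assume that, for a fixed constant $K$,
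\begin{equation}\label{eq:ass}
P_{ij}\le K,\qquad \pi_i\ge1/K,\qquad Qw=dw\quad\text{for some } d>1\text{ and } w\in[1,K]^r .
\end{equation}
Thus $d\le K$ is the spectral radius of $Q$. The assumption of equal expected degrees in \cite{SZ,DM} is the case $w=\mathbf 1$.

\subsection{Informative eigenvalues}

The eigenvalues $\mu_1=d,\mu_2,\dots,\mu_r$ of $Q$ are those of $\Pi^{1/2}P\Pi^{1/2}$. An eigenvalue is \emph{informative} if $\mu_i^2>d$. Let $r_+$ and $r_-$ count the positive and the negative informative eigenvalues, and define the margin
\[
\gamma\deq\min\{|\mu_i|-\sqrt d:\ \mu_i^2>d\}.
\]
Since $d$ itself is informative, $r_+\ge1$ and $\gamma\le d-1$.

\subsection{Our result}

Write $N(t)$ for the number of negative eigenvalues of $H(t,G)$, and $N_\epsilon(t)$ for the number below $-\epsilon$. We write $a\ll b$ if $a/b\to0$, and ``w.h.p.'' for ``with probability $1-o(1)$''.

\begin{theorem}\label{thm:main}
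There is $c=c(K)>0$ with the following property. Let $G\sim\SBM_n(P,\pi)$ satisfy \eqref{eq:ass}.
\begin{enumerate}
\item[(i)] Suppose that $\gamma\gg n^{-1/3}$, and let
\[
n^{-1/3}\ll\epsilon'\le\gamma/2,\qquad
(d-1)n^{-2/3}\ll\epsilon\le(d-1)\gamma\max\{n^{-1/3},\,c(d-1)\gamma\}.
\]
Then w.h.p.
\begin{equation}\label{eq:main}
N_\epsilon(\sqrt d)=N(\sqrt d+\epsilon')=r_+,\qquad N_\epsilon(-\sqrt d)=N(-\sqrt d-\epsilon')=r_- .
\end{equation}
\item[(ii)] Suppose that $n(d-1)^3=O(1)$. Then, with probability bounded away from zero, $H(t,G)$ is positive definite for all real $|t|>1$. On this event \eqref{eq:main} fails for all $\epsilon,\epsilon'\ge0$.
\end{enumerate}
\end{theorem}

Both ranges in (i) are nonempty. Hence, if $\gamma$ is of order $d-1$, the Bethe--Hessian count is consistent exactly when $n(d-1)^3\to\infty$. An example is the balanced two-community model with $P_{12}=b(d-1)$ and $P_{11}=P_{22}=2d-P_{12}$, for fixed $0<b<1/2$.

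The shifted counts in \eqref{eq:main} are special cases of the next statement.

\begin{theorem}\label{thm:shift}
Assume \eqref{eq:ass}. Let $t=t_n$ be bounded, with $|t|-\sqrt d\gg n^{-1/3}$ and $\min_i|t-\mu_i|\ge n^{-1/3}$. Then w.h.p.\ $N(t)=|\{i:\mu_i/t>1\}|$.
\end{theorem}

\begin{remark}
For fixed parameters, Theorem~\ref{thm:main} contains the main theorem of \cite{DM}. There $\epsilon=\epsilon'$ is a small constant or $(\log n)^{-a}$ with $a<1/2$, whereas here they may be as small as $\epsilon\gg n^{-2/3}$ and $\epsilon'\gg n^{-1/3}$. We do not claim that the upper limit on $\epsilon$ is sharp when $d\to1$, and we do not study the eigenvectors.
\end{remark}

\section{The graph process and its short cycles}

Write $w_x\deq w_{\sigma(x)}$ and $W\deq\diag(w_x)_{x\in[n]}$. Let $\Phi$ be the $n\times r$ matrix with columns $n^{-1/2}\mathbf 1_{V_i}$, and let $\bar A\deq\Phi P\Phi^\top$. Then $\Phi^\top\Phi=\Pi$, the nonzero eigenvalues of $\bar A$ are those of $Q$, and $\bar Aw=dw$. Hence, for $k\ge1$,
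\begin{equation}\label{eq:walks}
\sum_y(\bar A^k)_{xy}\le Kd^k,\qquad(\bar A^k)_{xy}\le K^2d^k/n,\qquad\tr\bar A^k\le rd^k .
\end{equation}
We write $C_K$ for constants depending only on $K$.

Let each ordered pair $(a,b)\in[n]^2$ \emph{ring} at the times of an independent Poisson process of rate $\bar A_{ab}/2$. The multigraph $G_s$ has one edge for each ring up to time $s$. Loops and double edges count as cycles. The probability that $G_1$ is simple is bounded below. Conditioned on this, its edges are independent with probabilities $\bar A_{ab}/(1+\bar A_{ab})$, and this law has squared Hellinger distance $O(1/n)$ from $\SBM_n(P,\pi)$. It is therefore enough to prove high-probability statements for $G_1$.

For a multigraph and $|t|>1$ we use the normalization
\begin{equation}\label{eq:M}
M(G)\deq\frac{H(t,G)}{t^2-1}=I+\sum_{\text{edges }ab}U_{ab}\mathsf CU_{ab}^\top,\qquad
U_{ab}\deq(e_a\ e_b),\quad\mathsf C\deq\frac1{t^2-1}\begin{pmatrix}1&-t\\-t&1\end{pmatrix}.
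\end{equation}

\begin{lemma}\label{lem:forest}
Let $|t|>1$. If each component of $G$ has at most one cycle, then $H(t,G)$ is positive definite. If $G$ is a forest, then $M(G)^{-1}_{xy}=t^{-\dist(x,y)}$, read as $0$ between different components.
\end{lemma}

\begin{proof}
Orient the edges so that every out-degree is at most one. Then
\[
f^\top H(t,G)f=\sum_{x\to y}(tf_x-f_y)^2+(t^2-1)\sum_{x\text{ of out-degree }0}f_x^2 .
\]
If this vanishes, then looking at a vertex where $|f|$ is largest gives $f=0$. The formula for the inverse is checked by multiplying it by $H(t,G)$.
\end{proof}

Let $\mathcal C_s(x)$ be the component of $x$ in $G_s$. Three vertices of one component are joined by edge-disjoint paths to a common vertex. Counting paths with \eqref{eq:walks}, as in \cite{AN}, gives
\begin{equation}\label{eq:susc}
\bE|\mathcal C_s(x)|\le\frac K{1-sd},\qquad\bE|\mathcal C_s(x)|^2\le\frac{K^3}{(1-sd)^3}\qquad(sd<1).
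\end{equation}

When $|t|$ is close to $1$, closing a short cycle makes $M$ nearly singular. The next lemma will allow us to discard the edges that close cycles early.

\begin{lemma}\label{lem:cycles}
Let $\theta\to0$, with $d\le1+\theta$ and $n\theta^3\ge1$. Fix $L\ge1$ and put $s_0\deq(1-L\theta)/d$. For large $n$, with probability at least $1-C_K/L$, every cycle of $G_{s_0}$ has length at most $1/\theta$ and is the only cycle in its component of $G_1$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil1/\theta\rceil$, so that $d^{2\ell}=O(1)$. Call $x$ \emph{large} unless $\mathcal C_1(x)$, rooted at $x$, is a tree of height less than $\ell$. We claim that in $G_1$
\begin{equation}\label{eq:large}
\bP(x\text{ is large})\le C_K\theta,\qquad\bP(\dist(x,y)\le2\ell)\le C_K\ell/n\quad(x\ne y).
\end{equation}
The second bound follows from \eqref{eq:walks}. For the first, comparison with a branching process bounds the probability that some vertex is at distance $j$ from $x$ by $q_j(x)$, where $q_0=1$ and $q_{j+1}=1-\exp(-\bar Aq_j)$. Since $1-e^{-z}\le z/(1+z/2)$ and $w\ge1$, induction gives $q_j\le c_jw$, where $c_0=1$ and $1/c_{j+1}=1/(dc_j)+1/2$. Thus $q_\ell\le2Kd^\ell/\ell$. If the component has height less than $\ell$ and contains a cycle, then $x$ starts a path of length at most $2\ell$ whose last vertex has a further edge to the path. This has probability at most $C_K\ell^2/n\le C_K\theta$, which proves \eqref{eq:large}.

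The expected number of $k$-cycles in $G_{s_0}$ is at most $r(s_0d)^k/k$. By the Mecke formula \cite[Chapter 4]{LP}, given the rings of such a cycle, the other rings form a copy of $G_1$. The cycle is alone in its component if its vertices lie in distinct tree components of this copy. For $k\le1/\theta$ this fails with probability at most $C_K(k\theta+k^2\ell/n)\le C_Kk\theta$. For $k>1/\theta$ we use $1\le k\theta$. So the expected number of offending cycles is at most $C_K\theta\sum_k(s_0d)^k\le C_K/L$.
\end{proof}

These estimates already give the negative part of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $\theta=Cn^{-1/3}$ with $C\ge1$ and $d\le1+\theta$. Let $f(s)$ be the probability that each component of $G_s$ has at most one cycle. For a large constant $L$, Lemma~\ref{lem:cycles} gives $f(s_0)\ge1/2$.

Let $Y_s$ count the vertices whose component in $G_s$ contains a cycle. All of them are large. The first bound in \eqref{eq:large} also holds in the multigraph induced on any fixed vertex set. Exposing the two balls of radius $\ell$ in turn, we see that $x$ and $y$ are both large and at distance more than $2\ell$ with probability $O(\theta^2)$. Hence $\bE Y_s^2=O(n^2\theta^2+n/\theta)=O(n^{4/3})$ for $s\le1$.

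A first component with two cycles can be created only by a ring between vertices counted by $Y_s$. The variable $Y_s$ is increasing in the edges, and the event defining $f$ is decreasing. By Harris' inequality \cite[Chapter 20]{LP} they are negatively correlated, so
\[
-f'(s)\le\frac Kn\,\bE[Y_s^2]\,f(s)=O(n^{1/3})f(s).
\]
As $1-s_0=O(n^{-1/3})$, $f(1)$ is bounded below. Simplicity is also a decreasing event, so conditioning on it can only increase this probability. Lemma~\ref{lem:forest} completes the proof.
\end{proof}

\section{A resolvent martingale}

Let $t=t_n$ be bounded, with $t^2\ge d$, and put $u\deq1/t$. The sign of $t$ plays no role. Fix a large even integer $L$ and put $\eta\deq10^{-3}L^{-2}$. We will let $n\to\infty$ and then $L\to\infty$. By passing to subsequences, we may assume that one of two cases holds.
\begin{itemize}
\item[(A)] $t^2-1$ is bounded below. We put $s_0\deq0$.
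\item[(B)] $t^2-1\to0$. We choose $\theta\in[t^2-1,10(t^2-1)]$ and put $s_0\deq(1-L\theta)/d$. In all our applications $n\theta^3\to\infty$.
\end{itemize}

\subsection{Construction}

For a positive definite matrix $R$, write $g_a\deq Re_a$ and $\Delta_a\deq R_{aa}-1$. Since $\mathsf C^{-1}=-\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$, the Woodbury formula gives $(R^{-1}+U_{ab}\mathsf CU_{ab}^\top)^{-1}=R+J$, where
\begin{equation}\label{eq:J}
\begin{gathered}
J=\alpha(g_ag_b^\top+g_bg_a^\top)+\beta(\Delta_bg_ag_a^\top+\Delta_ag_bg_b^\top),\\
\beta\deq\frac1{(t-R_{ab})^2-\Delta_a\Delta_b},\qquad\alpha\deq(t-R_{ab})\beta .
\end{gathered}
\end{equation}
The determinant of $R^{-1}$ is multiplied by $1/(\beta(t^2-1))$, and $\mathsf C$ has only one negative eigenvalue. So $R+J$ is positive definite whenever $0<\beta<\infty$.

For $k=1,2$ consider the following conditions on a ring $(a,b)$ at time $s$:
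\begin{align*}
(\mathrm I_k)&\qquad|R_{ab}|\le k\eta,\quad|\Delta_a\Delta_b|\le k\eta;\\
(\mathrm{II}_k)&\qquad s>s_0,\quad|uR_{ab}|\le1-8\eta/k,\quad|\Delta_a|,|\Delta_b|\le k\eta .
\end{align*}
We \emph{accept} the ring with probability $1$ if $(\mathrm I_1)$ or $(\mathrm{II}_1)$ holds, and with probability $0$ if both $(\mathrm I_2)$ and $(\mathrm{II}_2)$ fail. In between we interpolate by a smooth function of $(\Delta_a,\Delta_b,R_{ab})$, symmetric in $a,b$, using one function for $s\le s_0$ and one for $s>s_0$. For a rejected ring we set $\alpha=\beta=0$. Let $\bar\alpha_{ab},\bar\beta_{ab}$ be the averages of $\alpha,\beta$ over the acceptance coin.

The process $R$ jumps to $R+J$ at each ring. Between rings it solves
\begin{equation}\label{eq:flow}
\frac{\mathrm d}{\mathrm ds}R^{-1}=(\bar A_{ab}\bar\alpha_{ab})_{a,b}+\diag\Bigl(\sum_b\bar A_{ab}\bar\beta_{ab}\Delta_b\Bigr)_a .
\end{equation}
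By \eqref{eq:J}, the resulting derivative of $R$ is minus the mean rate of its jumps. The right side of \eqref{eq:flow} is smooth in $R$. So, as long as $R$ is bounded, it is well defined, positive definite, and a martingale.

From now on, $C$ and the constants in $\lesssim$ may depend on $K$, $L$, and $\sup|t|$. For either outcome of the coin,
\begin{equation}\label{eq:coef}
\begin{gathered}
|\alpha|+|\beta|\lesssim1,\qquad|\beta\Delta_a\Delta_b|\lesssim1,\qquad\beta^4\Delta_b^4R_{aa}^2\lesssim\Delta_b^2+\Delta_b^4,\\
|\alpha-u|+|\beta-u^2|\lesssim|R_{ab}|+|\Delta_a\Delta_b|,\qquad|\alpha-u-u^2R_{ab}|\lesssim R_{ab}^2+|\Delta_a\Delta_b| .
\end{gathered}
\end{equation}
The first line follows from $(\mathrm I_2)$ or $(\mathrm{II}_2)$. The second is a Taylor expansion under $(\mathrm I_1)$, and otherwise holds because its right sides are bounded below.

\subsection{Rescaling}

A \emph{run} is this process on a deterministic time interval, together with a deterministic scale $\delta=\delta(s)>0$ of constant slope $-du^2$. We put
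\[
\nu\deq n\delta^3,\qquad\tau\deq\log(\delta_{\rm in}/\delta),
\]
where $\delta_{\rm in}$ is the initial scale, and use $\tau$ as time. We always require that the final value $\nu_*$ of $\nu$ tends to infinity. A \emph{standard run} starts at $s=0$ with $R=I$ and has $\delta=1-sdu^2$.

Give each vertex $x$ the mass $\delta^2w_x$. We write $\int$ for integration against this measure, and $\|\cdot\|_q$ for its $L^q$ norms. Let $\cR$ and $S_q$ be the operators on $L^2$ with kernels $R_{xy}$ and $R_{xy}^q$, and regard $J$ as a kernel as well. Subscripts on an operator refer to its kernel. Matrices such as $R$ and $\bar A$ keep their Euclidean operator norms and Frobenius norms $\|\cdot\|_F$. Define
\[
T_k\deq\tr\cR^k,\qquad h_a\deq\int_xR_{xa}^2,\qquad\tilde h_a\deq\int_xR_{xa}^4,\qquad v^i\deq\delta R\mathbf 1_{V_i},\qquad\kappa_{ab}\deq\frac{n\bar A_{ab}}{du^2w_aw_b}.
\]
For a function $F$ of a ring, let
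\[
\av F\deq\frac1{2\nu}\iint_{a,b}\kappa_{ab}\,\bE_{\rm coin}F(a,b).
\]
This is the sum of $F$ against the ring rates in the time $\tau$. The generator is therefore
\begin{equation}\label{eq:gen}
\cL F=\partial_\tau F+\av{F(R+J)-F(R)-DF(R)J}.
\end{equation}
If $F$ contains the explicit factor $\delta^k$, then $\partial_\tau F=-kF$.

For $p\in\{2,4,L^2\}$, define $\psi_p$ by $\psi_p(0)=\psi_p'(0)=0$ and $\psi_p''(z)=p(p-1)\min(|z|,2)^{p-2}$. Thus $\psi_2(z)=z^2$, and $0\le\psi_p(z)\le z^p$ with equality on the right for $|z|\le2$. For a vertex $a$ let
\[
\lambda^{(p)}_a\deq\frac{u^p}\nu\iint_{x,y}\kappa_{ax}\psi_p(R_{xy}),\qquad\lambda_a\deq\lambda_a^{(2)}=\frac{u^2}\nu\int_x\kappa_{ax}h_x .
\]
These depend on $a$ only through its label. We compare them with deterministic solutions $\Lambda_p(\tau)\in[0,1]$ of $\Lambda'=\Lambda^2-\Lambda$, always taking $\Lambda_2=1$. A standard run starts with $\lambda^{(p)}=u^{p-2}$, because $\bar Aw=dw$, and there we take
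\begin{equation}\label{eq:Lambda}
\Lambda_p=\frac\delta{\delta+t^{p-2}-1}.
\end{equation}
Finally, for a small absolute constant $\xi>0$, let
\[
\cY\deq\frac1\nu\Bigl(T_3+\sum_i\int(v^i)^2\Bigr),\qquad
\cZ\deq\nu^{-4\xi}\Bigl(\frac{T_4}\nu+\int\Delta^2+\int\Delta^4\Bigr)+\nu^{-4/3}\sum_i\int(v^i)^4 .
\]
We \emph{stop} the run as soon as one of the following inequalities fails:
\begin{equation}\label{eq:stop}
\cY<\nu^\xi,\qquad\cZ<1,\qquad\max_a\lambda_a^{(p)}<\Lambda_p+\nu^{-1/3}\quad(p=2,4,L^2).
\end{equation}
We write $X\la Y$, or $X=\tO(Y)$, if $|X|\le C\nu^{A\xi}Y$ for an absolute constant $A$. There are finitely many such estimates, and we fix $\xi$ so that $A\xi<10^{-3}$ in all of them. Throughout, $n$ is large.

\subsection{Bounds before the stopping time}

We have no useful bound on $\max_xR_{xx}$, so we treat the set $\cB\deq\{x:R_{xx}>1.01\}$ separately. Before the stopping time,
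\[
\int_\cB R_{xx}^k\lesssim\int\Delta^4\la1\qquad(0\le k\le4).
\]

\begin{lemma}\label{lem:static}
Before the stopping time, for $q=2,4$,
\begin{gather}
T_2\lesssim\nu,\qquad\|\cR\|+\|S_q\|+\int_{x\in\cB}\int_yR_{xy}^{2q}\la\nu^{1/4},\qquad h_a\la\nu^{1/4}R_{aa},\qquad\tilde h_a\la\nu^{1/4}R_{aa}^2,\label{eq:s1}\\
\int(h^2+\tilde h^2)\lesssim T_3+\nu\lesssim\nu^{1+\xi},\qquad\int h^4\la\nu^{1/2}\int h^2+\nu .\label{eq:s2}
\end{gather}
Moreover, for every $b$,
\begin{equation}\label{eq:s3}
\frac1\nu\int_a\kappa_{ab}\,\bE_{\rm coin}\max(\alpha^4,\beta^2,\beta^4)\int_xR_{xa}^{2q}\le1.2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ass}, each column of $P$ has an entry of size at least $1/K$. Therefore
\begin{equation}\label{eq:unweight}
\iint u^{p-2}\psi_p(R_{xy})\le C_K\nu\max_a\lambda^{(p)}_a ,
\end{equation}
and in particular $T_2\lesssim\nu$. Also $\|\cR\|\le T_4^{1/4}$. Positivity of $\cR$ gives
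\[
R_{xa}^2\le R_{xx}R_{aa},\qquad h_a\le\|\cR\|R_{aa},\qquad h_a^2\le R_{aa}(\cR^3)_{aa}.
\]
The bounds on $h$ follow by splitting the integrals over $\cB$ and $\cB^c$.

By the Schur product theorem $S_q$ is positive semidefinite. So its norm is at most the sum of the norms of its blocks on $\cB^c$ and $\cB$. The first block has row integrals at most $C\max_{\cB^c}h$, and the second has trace $\la1$. Next,
\[
\int_{x\in\cB}\int_yR_{xy}^{2q}=\tr(\mathbf 1_\cB S_q^2\mathbf 1_\cB)\le\|S_q\|\int_\cB R_{xx}^q .
\]
The bounds on $\tilde h$ follow from $\tilde h_a\le1.01R_{aa}h_a+(S_4\mathbf 1_\cB)_a$, since the last term is $\tO(R_{aa}^2)$ and has $L^2$ norm $\tO(\nu^{1/4})$.

Under $(\mathrm I_2)$ we have $\max(\alpha^4,\beta^2,\beta^4)\le1.03u^2$. By \eqref{eq:s1}, such pairs contribute at most $1.03\cdot1.01^6\lambda_b+o(1)$ to \eqref{eq:s3}. Any other accepted pair has $a,b\notin\cB$ and $|R_{ab}|>\eta$. For $a\notin\cB$ we have $\int_xR_{xa}^{2q}\lesssim h_a+\int_\cB R_{xx}^q\la\nu^{1/4}$. So these pairs contribute $\tO(\nu^{-3/4}h_b)=\tO(\nu^{-1/2})$.
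\end{proof}

Split the jump as $J=J^0+J^1$, where $J^0\deq u(g_ag_b^\top+g_bg_a^\top)$. Below, ``$+\,\mathrm{sym}$'' adds the preceding terms with $a$ and $b$ exchanged.

\begin{lemma}\label{lem:jump}
Before the stopping time, for every operator $X$ not depending on the ring,
\begin{gather}
\av{\|J^0\|_\HS^2}\lesssim\nu,\qquad\av{\|J^1\|_\HS^2}\la\nu^{1/4},\qquad\av{\|J\|_\HS^4+\tr(\cR J)^2}\lesssim\nu^{1+2\xi},\label{eq:j1}\\
\av{|\tr XJ|^2}\la\|X\|^2,\qquad\av{|\tr XJ^3|}\la\nu^{1/2}\|X\|.\label{eq:j2}
\end{gather}
If $X$ is positive semidefinite and $z_a\deq(\cR X\cR)_{aa}$, then
\begin{equation}\label{eq:j3}
\av{\tr JXJ}=\int\lambda z+\tO\Bigl(\nu^{-1/2}\|z\|_1+\bigl(\nu^{-1/4}\|z\|_1\|z\|_2\bigr)^{1/2}+\nu^{-1/4}\|z\|_2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We start with \eqref{eq:j3}. We have
\[
\tr J^0XJ^0=u^2\bigl(z_ah_b+z_bh_a+2(\cR X\cR)_{ab}(\cR^2)_{ab}\bigr).
\]
The first two terms average to $\int\lambda z$. By Cauchy--Schwarz, the last contributes $O(\nu^{-1}T_4^{1/2}\|z\|_1)$. By \eqref{eq:coef},
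\[
\tr J^1XJ^1\lesssim(R_{ab}^2+\Delta_a^2\Delta_b^2)z_ah_b+\Delta_b^2z_ah_a+\mathrm{sym}.
\]
Its average is $\lesssim\nu^{-1}(\|S_2\|+\int\Delta^4+\int\Delta^2)\|h\|_2\|z\|_2\la\nu^{-1/4}\|z\|_2$. Cauchy--Schwarz for the cross terms gives \eqref{eq:j3}. The case $X=I$ also gives the first two bounds in \eqref{eq:j1}.

Next, $\|J\|_\HS^2\lesssim h_ah_b+\Delta_b^2h_a^2+\mathrm{sym}$. The quantity $\tr(\cR J)^2=\|\cR^{1/2}J\cR^{1/2}\|_\HS^2$ obeys the same bound with $h_a$ replaced by $(\cR^3)_{aa}\le\|\cR\|h_a$. So the last average in \eqref{eq:j1} is at most
\[
\frac C\nu\Bigl(\|h\|_2^4+\int\Delta^4\int h^4+T_3^2+\|\cR\|^2\int\Delta^2\int h^2\Bigr)\lesssim\nu^{1+2\xi}.
\]

For \eqref{eq:j2} we may take $X$ self-adjoint. Then $\tr XJ=2\alpha(\cR X\cR)_{ab}+\beta(\Delta_bz_a+\Delta_az_b)$ with $|z|\le\|X\|h$. Its mean square is $\lesssim\nu^{-1}\|X\|^2(T_4+\int\Delta^2\int h^2)$. Finally, $J$ has rank at most two, so $J^3=(\tr J)J^2-j_1j_2J$, where $j_1,j_2$ are its possibly nonzero eigenvalues. Hence $|\tr XJ^3|\le(\|X\||\tr J|+|\tr XJ|)\|J\|_\HS^2$, and Cauchy--Schwarz applies.
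\end{proof}

\begin{lemma}\label{lem:doob}
Let $\mathsf b=\delta^k\nu^l$, where $k,l$ are fixed and $k+3l\le-1/10$. Let $\mathsf M$ be a stopped compensated sum of jumps $j$, with $\av{j^2}\la\mathsf b^2$ or $\av{|j|}\la\mathsf b$ before the stopping time. Then w.h.p.\ $\mathsf M=\tO(\mathsf b)$ throughout the run.
\end{lemma}

\begin{proof}
The function $\nu^{A\xi}\mathsf b$ grows exponentially in $\tau$. By Doob's inequality, $\sup_{[0,\tau]}|\mathsf M|$ exceeds the value of $\nu^{(A+1)\xi}\mathsf b$ at $\tau$ with probability $O(\nu^{-\xi})$. Summing over integer times and the final time gives $O(\nu_*^{-\xi})$.
\end{proof}

\section{Stability of the martingale}

\begin{proposition}\label{prop:stable}
Suppose that, at the start of a run, $\cY$ is bounded in probability, $\cZ\to0$ in probability, and w.h.p.\ $\max_a\lambda_a^{(p)}\le\Lambda_p$ for $p=2,4,L^2$. Then w.h.p.\ the run is not stopped. At its end, $\cY$ is bounded in probability and $\cZ\to0$ in probability.

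This applies to a standard run. In that case, w.h.p.\ $\max_a|\lambda_a-1|\la\nu^{-3/8}$ throughout.
\end{proposition}

\begin{proof}
We first show that $\cY$ and $\cZ$ are almost supermartingales, and then compare $\lambda^{(p)}$ with $\Lambda_p$. All drifts are computed from \eqref{eq:gen}, before the stopping time.

\medskip\noindent\emph{Step 1: traces.}
Apply \eqref{eq:j3} with $X=\cR^k$ for $k=1,2$, where $\|z\|_1=T_{k+2}$ and $\|z\|_2\la\nu^{1/2+k/4}$. With \eqref{eq:j2} and $\lambda\le1+\nu^{-1/3}$, this gives
\[
\cL T_3=-6T_3+\av{3\tr J\cR J+\tr J^3}\le-3T_3+\tO(\nu^{3/4}).
\]
Using also \eqref{eq:j1} and $4|\tr\cR J^3|\le\frac14\tr J\cR^2J+16\|J\|_\HS^4$, we get
\[
\cL T_4=-8T_4+\av{4\tr J\cR^2J+2\tr(\cR J)^2+4\tr\cR J^3+\tr J^4}\le-3.5\,T_4+C\nu^{1+2\xi}.
\]
Let $v=v^i=\cR f$, where $f=\mathbf 1_{V_i}/(\delta w)$. For $X=f\otimes f$ we have $z=v^2$ and $\|z\|_2\le\nu^{2/3}$. Therefore
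\begin{equation}\label{eq:v2}
\cL\Bigl(\frac1\nu\int v^2\Bigr)=\frac1\nu\int(\lambda-1)v^2+\tO(\nu^{-1/4}).
\end{equation}

\medskip\noindent\emph{Step 2: moments of $\Delta$ and $v$.}
For $q=2,4$ and real $x,y,z$ we use
\begin{equation}\label{eq:elem}
(x+y+z)^q\le1.01(x^q+y^q)+C(|xy|^{q/2}+z^q).
\end{equation}
Suppose that a function $f$ on the vertices has jump $j$, and put $\rho_x\deq\av{j_x^2}$. Since $6f^2j^2+4fj^3+j^4\le Cf^2j^2+1.01j^4$,
\begin{equation}\label{eq:fourth}
\av{\int\bigl((f+j)^4-f^4-4f^3j\bigr)}\le0.1\int f^4+C\int\rho^2+1.01\av{\int j^4}.
\end{equation}

The jump of $\Delta_x$ is $j_x=\beta\Delta_bR_{xa}^2+\beta\Delta_aR_{xb}^2+2\alpha R_{xa}R_{xb}$. By \eqref{eq:elem}, \eqref{eq:coef}, and \eqref{eq:s3},
\[
\av{\int j^q}\le1.25\int\Delta^q+\frac C\nu\int(h^2+\tilde h^2)\le1.25\int\Delta^q+C\nu^\xi .
\]
Also $\rho\lesssim\nu^{-1}(h^2+\tilde h\int\Delta^2)$, so $\int\rho^2\la\nu^{-1/2}$. The explicit factor in $\int\Delta^q$ is $\delta^2$, and hence
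\[
\cL\int\Delta^q\le-\frac12\int\Delta^q+C\nu^\xi\qquad(q=2,4).
\]

The jump of $v_x$ is
\begin{equation}\label{eq:vjump}
j_x=\alpha R_{xa}v_b+\alpha R_{xb}v_a+\beta(\Delta_bv_aR_{xa}+\Delta_av_bR_{xb}).
\end{equation}
By \eqref{eq:coef} and \eqref{eq:s1},
\begin{equation}\label{eq:trade}
\beta^4\Delta_b^4\tilde h_a\la\nu^{1/4}(\Delta_b^2+\Delta_b^4),\qquad\beta^4\Delta_b^4h_a^2\la\nu^{1/2}(\Delta_b^2+\Delta_b^4).
\end{equation}
So \eqref{eq:elem} and \eqref{eq:s3} give
\[
\av{\int j^4}\le\Bigl(1.25+\frac C\nu\|S_2\|^2+\tO(\nu^{-3/4})\Bigr)\int v^4 .
\]
Here $\rho\lesssim\nu^{-1}(h\int v^2+S_2(v^2)\int\Delta^2)$, so $\int\rho^2\la\nu$. The explicit factor is $\delta^6$, and \eqref{eq:fourth} gives
\[
\cL\int v^4\le-4.5\int v^4+\tO(\nu).
\]

Since $\partial_\tau\nu=-3\nu$, the two steps show that $\cL\cY$ and $\cL\cZ$ are at most $C\nu^{-\xi}$. The integral of this bound over the run is $O(\nu_*^{-\xi})$. Thus the expectations of the stopped $\cY$ and $\cZ$, given the initial state, exceed their initial values by at most $o(1)$. Markov's inequality gives the claims about $\cY$ and $\cZ$, and shows that w.h.p.\ neither of them stops the run.

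\medskip\noindent\emph{Step 3: the Riccati equation.}
Fix a vertex $o$. We claim that
\begin{equation}\label{eq:ric}
\cL\lambda_o^{(p)}\le\lambda_o^{(p)}\bigl(\max_a\lambda_a^{(p)}-1\bigr)+\tO(\nu^{-3/8}),\qquad
\cL\lambda_o\ge\lambda_o\bigl(\min_a\lambda_a-1\bigr)-\tO(\nu^{-3/8}).
\end{equation}
For $p=2$, both bounds follow from \eqref{eq:j3} with $X$ equal to multiplication by $u^2\kappa_{o\,\cdot}$, for which $\|z\|_1=\nu\lambda_o$ and $\|z\|_2\la\nu^{1/2}$.

Let $p\ge4$ and $\psi=\psi_p$. Then $\psi''$ is bounded, Lipschitz, and zero at the origin. Write $J^0_{xy}=j'+j''$ with $j'=uR_{xa}R_{yb}$ and $j''=uR_{xb}R_{ya}$. Taylor's formula bounds $\psi(R_{xy}+J_{xy})-\psi(R_{xy})-\psi'(R_{xy})J_{xy}$ by
\[
\psi(j')+\psi(j'')+C|J^1_{xy}|\bigl(|J^0_{xy}|+|J^1_{xy}|\bigr)+C|R_{xy}|(J^0_{xy})^2+C|j'j''|(|j'|+|j''|).
\]
Integrate over $x,y$ and apply $\av\cdot$. The three error terms contribute, in order,
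\[
\tO(\nu^{5/8}),\qquad O\bigl(\nu^{-1}T_2^{1/2}\|h\|_2^2\bigr)=\tO(\nu^{1/2}),\qquad O\bigl(\nu^{-1}\|S_2\|^2T_2\bigr)=\tO(\nu^{1/2}).
\]
For the last one we used that the fourfold integral of $R_{xa}^2|R_{ay}|R_{yb}^2|R_{bx}|$ is $\tr(S_2\mathcal A)^2$, where $\mathcal A$ has kernel $|R_{xy}|$ and $\|\mathcal A\|_\HS^2=T_2$. Next,
\[
\psi(j')\le u^p\psi(R_{xa})\psi(R_{yb})+CR_{xa}^2R_{yb}^2\bigl(\mathbf 1_{|R_{xa}|>2}+\mathbf 1_{|R_{yb}|>2}\bigr).
\]
If $|R_{xa}|>2$, then $x$ or $a$ lies in $\cB$. So the second term contributes $\tO(\nu^{1/4})$, by \eqref{eq:s1}. The first term, together with its counterpart for $j''$, contributes at most $\lambda_o^{(p)}\max_a\lambda_a^{(p)}$ to $\cL\lambda_o^{(p)}$. The errors are divided by $\nu$, and the explicit factor in $\lambda_o^{(p)}$ is $\delta$. This proves \eqref{eq:ric}.

The jump of $\lambda_o^{(p)}$ is $\nu^{-1}(\tr XJ+O(\|J\|_\HS^2))$, where $X$ has kernel $u^p\kappa_{ox}\psi_p'(R_{xy})$. Since $|\psi_p'(z)|\lesssim z^2$ for $p\ge4$, we have $\|X\|\lesssim\|\cR\|+\|S_2\|$ for every $p$. By Lemmas~\ref{lem:jump} and~\ref{lem:doob}, w.h.p.\ the martingale part of $\lambda_o^{(p)}$ is $\tO(\nu^{-1/2})$, simultaneously for the $r$ possible labels of $o$.

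Subtract this martingale part, and let $D(\tau)$ be the positive part of the largest excess over $\Lambda_p$ that remains. Then $D$ is absolutely continuous, $D(0)=0$, and $D\le2\nu^{-1/3}$ by \eqref{eq:stop}. Using \eqref{eq:ric} at a maximizing label, we obtain, almost everywhere,
\[
D'\le D+D^2+\tO(\nu^{-3/8})\le D+\tO(\nu^{-3/8}).
\]
The function $\nu^{-3/8}$ grows like $e^{9\tau/8}$, which is faster than $e^\tau$. Hence $D\la\nu^{-3/8}$, up to and including the stopping time. As $3/8>1/3$, w.h.p.\ the last condition in \eqref{eq:stop} does not stop the run. In a standard run $\lambda$ starts at $1$, and the same argument with the second inequality in \eqref{eq:ric} bounds it from below.
\end{proof}

\section{Passing from the martingale to the graph}

We now show that the recentering in \eqref{eq:flow} is essentially $u\bar A$, and that the rejected rings do not affect the negative spectrum. Put $\Sigma\deq\Phi^\top R\Phi$, and note that
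\begin{equation}\label{eq:RPhi}
\|R\Phi\|^2\le\frac1{\delta\nu}\sum_i\int(v^i)^2\le\frac{\cY}\delta .
\end{equation}

\begin{definition}
A symmetric matrix $E$ is \emph{negligible} at scale $\delta$ if $E=E'+E''$, where $\|E'\|\la\delta^2\nu^{-3/4}$ and $E''$ is diagonal with $\bigl(\sum_a(E''_{aa})^4\bigr)^{1/4}\la\delta^{3/2}\nu^{-3/4}$.
\end{definition}

Both bounds increase as $\delta$ decreases, so a negligible matrix remains negligible at smaller scales.

\begin{lemma}\label{lem:conseq}
Consider a run as in Proposition~\ref{prop:stable}, and let $m_0$ be the initial value of $\max_i|n^{-1}\sum_{x\in V_i}\Delta_x|$. W.h.p.\ the following hold throughout.
\begin{enumerate}
\item[(i)] $\Sigma$ differs from its initial value by $\tO(\delta\nu^{-1/2})=o(n^{-1/3})$.
\item[(ii)] The right side of \eqref{eq:flow} minus $u\bar A$, integrated in $s$ from the start of the run, is a negligible matrix plus a symmetric matrix of norm $O(m_0\delta_{\rm in})$.
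\item[(iii)] In a standard run, $\nu^{-1}\int v^iv^j=\pi_iw_i\mathbf 1_{i=j}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The martingale $\Sigma_{ij}$ has jump $(\delta/\nu)(\alpha v^i_av^j_b+\beta\Delta_bv_a^iv_a^j+\mathrm{sym})$. Its mean square is $\tO(\delta^2/\nu)$, so Lemma~\ref{lem:doob} applies. Note that $\delta\nu^{-1/2}=n^{-1/3}\nu^{-1/6}$.

(ii) By \eqref{eq:j2} and Lemma~\ref{lem:doob}, w.h.p.
\begin{equation}\label{eq:meanDelta}
\Bigl|\frac1n\sum_{x\in V_i}\Delta_x\Bigr|\le m_0+\tO\Bigl(\frac1{n\delta^2}\Bigr)=m_0+\tO(\delta/\nu).
\end{equation}
Since $\bar A$ is constant on blocks, the matrix $(\bar A_{ab}R_{ab})$ has norm $O(\|R\|/n)$. By \eqref{eq:coef},
\[
\bigl\|(\bar A_{ab}(\bar\alpha_{ab}-u))\bigr\|\lesssim\frac\delta\nu\Bigl(\|\cR\|+\|S_2\|+\int\Delta^2\Bigr)\la\delta\nu^{-3/4}.
\]
By \eqref{eq:coef}, \eqref{eq:meanDelta}, and Cauchy--Schwarz,
\[
\Bigl|\sum_b\bar A_{ab}\bar\beta_{ab}\Delta_b\Bigr|\le Cm_0+\frac\delta\nu\tO\bigl(1+h_a^{1/2}+|\Delta_a|\bigr)\le Cm_0+\tO\bigl(\delta\nu^{-3/4}(1+|\Delta_a|)\bigr).
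\]
Assign the part proportional to $|\Delta_a|$ to $E''$, and note that $(\sum_a\Delta_a^4)^{1/4}\la\delta^{-1/2}$. Now integrate, using $\mathrm ds=\delta\,\mathrm d\tau/(du^2)$. The two integrands $\delta^2\nu^{-3/4}$ and $\delta^{3/2}\nu^{-3/4}$ grow exponentially in $\tau$, which gives the claim.

(iii) Let $v$ be $v^i$ or $v^i+v^j$. Formula \eqref{eq:v2} holds for both, and by Proposition~\ref{prop:stable} its right side is $\tO(\nu^{-1/4})$. With $j$ as in \eqref{eq:vjump}, the jump of $\int v^2$ is $2\int vj+\int j^2$. Using $(\cR v)_a^2\le h_a\|v\|_2^2$ and \eqref{eq:trade},
\begin{align*}
\av{\Bigl(\int vj\Bigr)^2}&\la\frac1\nu\Bigl(\|\cR\|^2\|v\|_2^4+\|v\|_2^2\int v^2h\Bigr)\la\nu^{3/2},\\
\av{\Bigl(\int j^2\Bigr)^2}&\la\frac1\nu\bigl(\|h\|_2^2+\nu^{1/2}\bigr)\int v^4\la\nu^{3/2}.
\end{align*}
So w.h.p.\ $\nu^{-1}\int v^2$ stays within $\tO(\nu^{-1/4})$ of its initial value. Polarization gives the claim.
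\end{proof}

\begin{lemma}\label{lem:negl}
Before the stopping time, if $E$ is negligible, then $\|RE\|\la\nu^{-1/2}$, the matrix $R^{-1}-E$ is positive definite, and
\[
\Phi^\top RER\Phi=o(n^{-1/3}),\qquad\Phi^\top(R^{-1}-E)^{-1}\Phi=\Sigma+o(n^{-1/3}).
\]
\end{lemma}

\begin{proof}
Write $|E''_{aa}|=\delta^2\nu^{-3/4}f_a$, so that $\|f\|_4\la1$. Then $\|RE'\|\le\delta^{-2}\|\cR\|\|E'\|\la\nu^{-1/2}$ and $\|RE''\|_F^2\le\nu^{-3/2}\int f^2h\la\nu^{-1}$. The same bounds apply to $F\deq\|E'\|I+|E''|$, so $\|R^{1/2}FR^{1/2}\|=o(1)$. Since $-F\le E\le F$ as quadratic forms, $R^{-1}-E$ is positive definite and
\[
R-RFR\le(R^{-1}-E)^{-1}\le R+2RFR .
\]
Finally, $(\Phi^\top RFR\Phi)_{ii}\la\delta\nu^{-7/4}\int(1+f^2)(v^i)^2\la\delta\nu^{-3/4}=o(n^{-1/3})$.
\end{proof}

Let $G_s^\circ$ be obtained from $G_s$ by omitting the rings that occur by time $s_0$ and close a cycle. In case (A) nothing is omitted. In case (B), by Lemma~\ref{lem:cycles}, with probability at least $1-C_K/L$ only components with one cycle are affected. On this event, Lemma~\ref{lem:forest} shows that
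\begin{equation}\label{eq:same}
H(t',G_1^\circ)\text{ and }H(t',G_1)\text{ have the same negative eigenvalues for all }|t'|>1 .
\end{equation}
A ring is a \emph{mistake} if it is accepted but omitted from $G^\circ$, or rejected but not omitted.

\begin{lemma}\label{lem:mistake}
A standard run makes a mistake with probability at most $C_K/L+o(1)$. A run as in Proposition~\ref{prop:stable} that starts after time $s_0$ with $\Lambda_{L^2}=o(1)$ makes a mistake with probability $o(1)$.
\end{lemma}

\begin{proof}
Consider the rings with $|\Delta_a\Delta_b|>\eta$, and those with both $|R_{ab}|>\eta$ and $\max(|\Delta_a|,|\Delta_b|)>\eta$. Before the stopping time their total rate is at most
\[
\frac C\nu\Bigl(\|\Delta\|_2^4+\int|\Delta|h\Bigr)\la\nu^{-1/2},
\]
so w.h.p.\ none occurs.

Any other mistake after time $s_0$ has $|\Delta_a|,|\Delta_b|\le\eta$ and $|uR_{ab}|>1-8\eta$. In case (A) this is impossible for large $L$, since $|R_{ab}|\le1+\eta$. In case (B), with $p=L^2$, it forces $u^p\psi_p(R_{ab})\ge1/2$. By \eqref{eq:unweight}, such rings have rate at most $C_K(\Lambda_p+\nu^{-1/3})$. In a standard run, \eqref{eq:Lambda} bounds the integral of $\Lambda_p$ after time $s_0$ by
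\[
\frac{\delta(s_0)}{t^{p-2}-1}\le\frac{(L+1)\theta}{(p/2-1)\theta/10}=O(1/L).
\]
In a run of the second kind the integral is at most $-\log(1-\Lambda_p(0))=o(1)$.

It remains to treat times $s\le s_0$ of a standard run in case (B). Here $\delta\le1-sd+\theta\le2(1-sd)$, and $G_s^\circ$ is a spanning forest of $G_s$. Let $\Gamma\deq M(G_s^\circ)^{-1}$. Let $\mathcal E_s$ be the event that, up to time $s$, the run has not stopped, has made no mistake, and satisfies \eqref{eq:meanDelta}. On $\mathcal E_s$ we have $R-\Gamma=-R(su\bar A+E)\Gamma$ with $E$ negligible. By \eqref{eq:RPhi} and Lemmas~\ref{lem:negl} and~\ref{lem:forest},
\[
\|R-\Gamma\|_F^2\la\frac{\|\Phi^\top\Gamma\|_F^2}\delta+\frac{\|\Gamma\|_F^2}\nu\le\frac1{n\delta}\sum_x|\mathcal C_s(x)|^2+\frac1\nu\sum_x|\mathcal C_s(x)| .
\]
By \eqref{eq:susc}, the right side has mean $O(\delta^{-4})$. So rings with $|R_{ab}-\Gamma_{ab}|>\eta$ occur on $\mathcal E_s$ at mean rate $\tO(1/\nu)$, and w.h.p.\ there are none. Every remaining ring between different components has $\Gamma_{ab}=0$, so it satisfies $(\mathrm I_1)$ and is accepted. On the event of Lemma~\ref{lem:cycles}, every remaining ring within a component has $|\Gamma_{ab}|\ge|t|^{-1/\theta}>1/2$, so it is rejected.
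\end{proof}

We use the following observation to count eigenvalues. If $\widetilde R$ is positive definite and $\widetilde\Sigma=\Phi^\top\widetilde R\Phi$, then
\begin{equation}\label{eq:inertia}
\widetilde R^{-1}-u\bar A\quad\text{and}\quad\widetilde\Sigma^{-1}-uP\quad\text{have the same number of negative eigenvalues.}
\end{equation}
Indeed, the matrices $u\widetilde R^{1/2}\Phi P\Phi^\top\widetilde R^{1/2}$ and $u\widetilde\Sigma^{1/2}P\widetilde\Sigma^{1/2}$ have the same nonzero eigenvalues, and both numbers count those exceeding $1$.

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Take a standard run up to $s=1$. Its final scale is $1-d/t^2\gg n^{-1/3}$, so $\nu_*\to\infty$. By Proposition~\ref{prop:stable} and Lemmas~\ref{lem:conseq}--\ref{lem:mistake}, with probability at least $1-C_K/L-o(1)$ we have
\begin{equation}\label{eq:final}
M(G_1^\circ)+u\bar A=R^{-1}-E=\widetilde R^{-1},\qquad\Sigma=\Pi+o(n^{-1/3}),\qquad\widetilde\Sigma=\Pi+o(n^{-1/3}),
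\end{equation}
with $E$ negligible and $\widetilde R$ positive definite. The eigenvalues of $\Pi^{1/2}(\widetilde\Sigma^{-1}-uP)\Pi^{1/2}$ are then $1-\mu_i/t+o(n^{-1/3})$. By assumption they have the signs of $1-\mu_i/t$. Apply \eqref{eq:inertia} and \eqref{eq:same}, and let $L\to\infty$.
\end{proof}

\section{Reaching the parameter \texorpdfstring{$t=\pm\sqrt d$}{t = sqrt d}}

Let $t=\pm\sqrt d$, and assume the hypotheses of Theorem~\ref{thm:main}(i). A standard run now has $\delta=1-s$, so it cannot be continued to $s=1$. Choose $\nu_1\to\infty$ so slowly that $\delta_1\deq(\nu_1/n)^{1/3}$ satisfies
\begin{equation}\label{eq:delta1}
\nu_1\delta_1\le\gamma\le d-1,\qquad(d-1)\delta_1^2\le\epsilon .
\end{equation}
We take a standard run up to time $s_1\deq1-\delta_1>s_0$. Two more properties of its final state are needed. The first ensures that a small potential barely changes $\Delta$, and the second that it lowers $\lambda$.

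\begin{lemma}\label{lem:late}
Let $\chi_o$ be multiplication by $u^2\kappa_{o\,\cdot}$, and let $F_o\deq\nu^{-1}\tr\chi_o\cR^3$. W.h.p., at time $s_1$,
\[
\int h^2\la\nu^{1/2},\qquad\min_oF_o\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Let $Y=\int h^2$. The jump of $h_x$ is $2(\cR J)_{xx}+(J^2)_{xx}$. Regarding $h$ as a multiplication operator, we get
\[
\cL Y\le-6Y+2\av{\tr JhJ}+8\av{\int(\cR J)_{xx}^2}+2\av{\int(J^2)_{xx}^2}.
\]
For $X=h$ we have $z=S_2h$, so $\|z\|_1=Y$ and $\|z\|_2\la\nu^{3/4}$. By \eqref{eq:j3}, $\av{\tr JhJ}\le1.1Y+\tO(\nu^{1/2})$. Next,
\[
|(\cR J)_{xx}|\lesssim|(\cR^2)_{xa}|\bigl(|R_{xb}|+|\Delta_bR_{xa}|\bigr)+\mathrm{sym},\qquad
(J^2)_{xx}\lesssim R_{xa}^2(h_b+\beta^2\Delta_b^2h_a)+\mathrm{sym}.
\]
Using $\int_a(\cR^2)_{xa}^2\le\|\cR\|^2h_x$, $(\cR^2)_{xa}^2\le h_xh_a$, and \eqref{eq:trade}, we find
\begin{align*}
\av{\int(\cR J)_{xx}^2}&\la\frac Y\nu\bigl(\|\cR\|^2+\|S_2\|\bigr)\la\nu^{1/2},\\
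\av{\int(J^2)_{xx}^2}&\le\frac{CY}\nu\int\tilde h+\tO(\nu^{1/4}).
\end{align*}
By \eqref{eq:s1}, \eqref{eq:unweight}, and \eqref{eq:Lambda} with $p=4$, we have $\nu^{-1}\int\tilde h\lesssim\delta/(d-1)+\nu^{-1/3}$. So there is a small constant $c_0>0$ such that, once $\delta\le c_0(d-1)$,
\[
\cL(Y/\nu)\le-\tfrac12Y/\nu+\tO(\nu^{-1/2}).
\]
Restrict to the event that the run has not stopped. When $\delta=c_0(d-1)$, the mean of $Y/\nu$ is $O(1)$, by \eqref{eq:s2} and the bound on $\bE\cY$ in the proof of Proposition~\ref{prop:stable}. At time $s_1$ the mean is therefore $\la(\delta_1/(d-1))^{1/2}+\nu_1^{-1/2}\la\nu_1^{-1/2}$. Markov's inequality gives the first claim.

For the second, write $\chi=\chi_o$. Then
\[
\cL F_o=-3F_o+\frac1\nu\av{\tr(\chi\cR+\cR\chi)J^2+\tr\chi J\cR J+\tr\chi J^3}.
\]
By Lemma~\ref{lem:jump}, dropping the cubic term and replacing $J$ by $J^0$ changes this by $\tO(\nu^{-1/8})$. For self-adjoint $X,X'$, expanding $J^0$ gives
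\[
\av{\tr XJ^0X'J^0}=\frac{u^2}\nu\iint\kappa_{ab}(\cR X\cR)_{aa}(\cR X'\cR)_{bb}+O\bigl(\|X\|\|X'\|T_4/\nu\bigr).
\]
W.h.p.\ $\lambda=1+\tO(\nu^{-3/8})$. The two quadratic terms then contribute $2F_o$ and $\nu^{-1}\int_aF_a(\cR\chi\cR)_{aa}$, up to $\tO(\nu^{-1/8})$. Since $\nu^{-1}\int_a(\cR\chi\cR)_{aa}=\lambda_o$,
\[
\cL F_o=\frac1\nu\int_a(F_a-F_o)(\cR\chi\cR)_{aa}+\tO(\nu^{-1/8}).
\]
By Lemma~\ref{lem:jump}, the linear and quadratic parts of the jump of $F_o$ have mean square $\tO(\nu^{-1/2})$, and the cubic part has mean modulus $\tO(\nu^{-1/2})$. So w.h.p.\ the martingale part of $F_o$ is $\tO(\nu^{-1/4})$. After it is subtracted, the minimum over $o$ has derivative at least $-\tO(\nu^{-1/8})$, because $(\cR\chi\cR)_{aa}\ge0$. Initially $F_o\ge\lambda_o=1$, as $w\ge1$. Hence $\min_oF_o\ge1-o(1)$ throughout.
\end{proof}

Put $\varsigma\deq\nu_1^{-3/10}$ and $\zeta\deq\varsigma\delta_1/4$. At time $s_1$ we replace $R$ by
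\[
\widehat R\deq(R^{-1}+\varsigma\delta_1^2W)^{-1}.
\]
From $\widehat R$ we start a second run on $[s_1,1]$, with scale $\delta=1-s+\zeta$. Its final scale is $\zeta$, and $n\zeta^3=\nu_1^{1/10}/64\to\infty$.

\begin{proposition}\label{prop:restart}
With probability at least $1-C_K/L-o(1)$, the second run reaches $s=1$, and at that time
\[
R^{-1}=M(G_1^\circ)+u\bar A+B+E,\qquad\Sigma=\Pi-4\zeta\diag(\pi_iw_i)+o(\zeta),
\]
where $B$ is symmetric, $\|B\|\lesssim\zeta\delta_1$, and $E$ is negligible at scale $\zeta$. Moreover, the final value of $\cY$ is bounded in probability.
\end{proposition}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:stable}, working first at the old scale $\delta_1$. Hats denote quantities computed from $\widehat R$. We have
\[
\widehat\cR=(1+\varsigma\cR)^{-1}\cR,\qquad\hat v=(1+\varsigma\cR)^{-1}v,\qquad\varsigma\|\cR\|=o(1).
\]
Thus $T_3$, $T_4$, and $\int v^2$ decrease. Also $0\le\Delta-\widehat\Delta\le\varsigma h$ and $|v-\hat v|=\varsigma|\cR\hat v|\le\varsigma h^{1/2}\|v\|_2$. By Lemma~\ref{lem:late} and \eqref{eq:s2},
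\[
\int(\Delta-\widehat\Delta)^2\la\nu^{-1/10},\qquad\int(\Delta-\widehat\Delta)^4\la\nu^{-1/5},\qquad\int(v-\hat v)^4\la\nu^{13/10}.
\]
As $13/10<4/3$, $\cY$ remains bounded and $\cZ$ remains $o(1)$, in probability.

For $p\ge4$, we have $\lambda^{(p)}=o(1)$ at time $s_1$, by \eqref{eq:Lambda} and \eqref{eq:delta1}. This remains true for $\widehat R$, because $|\psi_p'(z)|\lesssim|z|$ and $\|\cR-\widehat\cR\|_\HS\le\varsigma T_4^{1/2}=o(\nu^{1/2})$. For $p=2$, the operator inequality $\widehat\cR^2\le\cR^2-\varsigma\cR^3$ gives
\[
\hat\lambda_o\le\lambda_o-\varsigma F_o\le1+\nu^{-1/3}-\varsigma/2\le1-\varsigma/4 .
\]
The new scale is $\delta_1(1+\varsigma/4)$. Passing to it multiplies $\lambda$ by $1+\varsigma/4$, and the other quantities by $1+o(1)$. So Proposition~\ref{prop:stable} applies to the second run, with $\Lambda_2=1$ and with $\Lambda_p=o(1)$ for $p\ge4$. Lemma~\ref{lem:mistake} applies to both runs.

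By \eqref{eq:meanDelta} and $\int h=T_2\lesssim\nu$, the second run has $m_0\lesssim\varsigma\delta_1$. Lemma~\ref{lem:conseq}(ii), applied to both runs, now gives the formula for $R^{-1}$, where $B$ includes the added potential. By Lemma~\ref{lem:conseq}(iii), the replacement of $R$ by $\widehat R$ decreases $\Sigma_{ij}$ by
\[
\frac{\varsigma\delta_1}{\nu_1}\int v^i\hat v^j=4\zeta\bigl(\pi_iw_i\mathbf 1_{i=j}+o(1)\bigr).
\]
During the two runs $\Sigma$ changes by $o(n^{-1/3})=o(\zeta)$.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The shifted counts follow from Theorem~\ref{thm:shift}. For the others, fix a sign and let $t=\pm\sqrt d$. By \eqref{eq:same} we may work with $H(\cdot)=H(\cdot,G_1^\circ)$ and $M=M(G_1^\circ)$. All statements below hold with probability at least $1-C_K/L-o(1)$, which suffices because $L$ is arbitrarily large.

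\medskip\noindent\emph{Upper bound.}
By Proposition~\ref{prop:restart} and Lemma~\ref{lem:negl}, the matrix $\widetilde R=(M+B+u\bar A)^{-1}$ is positive definite, and $\widetilde\Sigma\le\Pi$. Hence $\widetilde\Sigma^{-1}-uP\ge\Pi^{-1}-uP$, and the latter matrix has $r_\pm$ negative eigenvalues. By \eqref{eq:inertia}, $M+B$ has at most $r_\pm$ negative eigenvalues. Since $H(t)=(d-1)M$ and $(d-1)\|B\|\le(d-1)\delta_1^2\le\epsilon$, we obtain $N_\epsilon(t)\le r_\pm$.

\medskip\noindent\emph{Lower bound.}
Let $\mathcal V$ be the span of the eigenvectors of $\bar A$ whose eigenvalues satisfy $\mu_i/t>1$. It has dimension $r_\pm$ and lies in the range of $\Phi$. For a unit vector $\phi\in\mathcal V$, put $\mu\deq\phi^\top\bar A\phi$, so that $\mu/t\ge1+\gamma/\sqrt d$. Let $y=R\phi$, with $R$ as in Proposition~\ref{prop:restart}. By \eqref{eq:RPhi}, $|y|^2\lesssim\cY/\zeta$. By Lemma~\ref{lem:negl} and $\delta_1\ll\gamma$,
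\[
y^\top My=\phi^\top R\phi-u\,y^\top\bar Ay-y^\top(B+E)y=1-\frac\mu t+O(\zeta+\delta_1\cY)\le-\frac\gamma{2\sqrt d},
\]
uniformly in $\phi$. So $H(t)$ has at least $r_\pm$ eigenvalues below $-(d-1)\gamma\zeta/(C\cY)$. Since $\zeta\gg n^{-1/3}$, this gives $N_\epsilon(t)\ge r_\pm$ whenever $(d-1)\gamma=O(n^{-1/3})$.

By passing to subsequences, it remains to treat $(d-1)\gamma\gg n^{-1/3}$. As in \cite{SZ}, we use test vectors that come from a different value of the parameter. Put $\varrho\deq c_1(d-1)\gamma$ for a small $c_1=c_1(K)$, and $t_j\deq\pm(\sqrt d+j\varrho)$ for $j=0,1,2$. Take standard runs up to $s=1$ at $t_1$ and at $t_2$, driven by the same rings. In case (B) use $\theta=2(d-1)$ for both, so that they have the same graph $G_1^\circ$. Then \eqref{eq:final} holds for both runs, and we mark their matrices with the subscripts $1$ and $2$.

Let $y=R_1\phi$ and $g(x)\deq(x^2-1)(1-\mu/x)$. By \eqref{eq:RPhi} and Lemma~\ref{lem:conseq}(iii), $|y|^2\le C_K/\varrho$. From \eqref{eq:final}, Lemma~\ref{lem:negl}, and the Cauchy--Schwarz inequality $y^\top\widetilde R_2^{-1}y\ge(\phi^\top y)^2/\phi^\top\widetilde R_2\phi$, we get
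\[
y^\top H(t_1)y=g(t_1)+o(n^{-1/3}),\qquad y^\top H(t_2)y\ge g(t_2)-o(n^{-1/3}).
\]
The matrix $H$ is quadratic in its parameter, so $H(t_0)=2H(t_1)-H(t_2)+2\varrho^2I$. Hence, if $c_1$ is small enough,
\[
y^\top H(t_0)y\le g(t_0)+C_K\varrho\le-\frac{(d-1)\gamma}{2\sqrt d}.
\]
Dividing by $|y|^2$ shows that $H(t_0)$ has at least $r_\pm$ eigenvalues below $-c(d-1)^2\gamma^2$, for some $c=c(K)>0$. Thus $N_\epsilon(t)\ge r_\pm$ in this case as well.
\end{proof}

\end{document}
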